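\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Non-degenerate invariant measures for fractional NLS]{Non-degenerate invariant measures and uniform bounds for the fractional NLS}
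\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial defocusing cubic Schr\"odinger equation with dispersion $(-\Delta)^\sigma$ on the unit ball. For every dimension and every $\sigma\in(0,1]$ we construct an invariant measure carried by global solutions whose Sobolev norms are bounded uniformly in time. It charges arbitrarily large masses and gives no weight to standing waves or other periodic solutions. Mass and energy have a joint density under it. The measure lives on $H^s$ for all $s<\frac92+2\sigma$, and this range is optimal for the classical NLS in dimensions $d\ge2$. The construction also applies to the torus.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns global radial solutions of the cubic fractional nonlinear Schr\"odinger equation (FNLS)
\begin{equation}\label{FNLS}
i\partial_tu=(-\Delta)^\sigma u+|u|^2u,\qquad u|_{t=0}=u_0,
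\end{equation}
on the unit ball $B\subset\R^d$, with $d\ge1$ and $\sigma\in(0,1]$. The powers of the Dirichlet Laplacian are defined spectrally, and $H^s$ is the domain of $(-\Delta)^{s/2}$ in the radial subspace of $L^2(B)$. The flow conserves
\[
M(u)=\tfrac12\|u\|_{L^2}^2,\qquad E(u)=\tfrac12\|u\|_{H^\sigma}^2+\tfrac14\|u\|_{L^4}^4 .
\]
The scaling-critical index is $\frac d2-\sigma$, so the equation is energy-supercritical when $\sigma<\frac d4$. We impose no relation between $d$ and $\sigma$.

\subsection{Motivation}
Energy-supercritical defocusing equations can blow up \cite{MRRS}. One therefore looks for global solutions in the support of an invariant measure. Sy and Yu \cite{SY} took this approach to \eqref{FNLS}. Their theorems give invariant measures that charge large data, with almost sure global well-posedness and slow growth of norms.

These properties do not force any non-trivial dynamics, since a random standing wave $e^{-i\omega t}Q_\omega(x)$ has them too. Sy and Yu point out in \cite[Remark 1.7]{SY} that their measures might be concentrated on trivial solutions. Our aim is to construct, for all $d$ and $\sigma$, a measure for which this provably does not happen.

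\subsection{History and related works}
Gibbs measures are non-degenerate, and they give global dynamics in several energy-subcritical cases \cite{Bo94,BoBu,ST}. Measures on more regular functions were obtained by fluctuation-dissipation in \cite{KS}. Sy \cite{Sy21} reached supercritical equations by combining this method with Bourgain's globalization argument, and \cite{SY} uses the same combination. For $\sigma=1$, later work treats compact manifolds \cite{GLS} and gives polynomial bounds on trajectories at the top regularity \cite{Sy26}. As far as we know, none of these fluctuation-dissipation measures has been shown to avoid standing waves.

Invariant tori also carry invariant measures. Small tori are known for $\sigma=1$ on the interval \cite{KP} and on $\T^d$ \cite{Wa}. On the circle there are even infinite-dimensional ones \cite{BGR,BP}. A forced fractional equation with a smoothing perturbation is treated in \cite{Xu}. We know of no such construction for \eqref{FNLS} on the ball with large data.

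\subsection{Invariant tori as a tool of globalization}
We construct two-frequency solutions near ground states of arbitrarily large mass, for a set of parameters of positive measure. This is a small divisor problem, which we solve by an iteration in the tradition of \cite{CW,Bo95}. The size of the background wave serves as the parameter, as it does for plane waves in \cite{FGL}. Inverses are bounded by monotonicity of eigenvalues, as in \cite{We,BB}.

The main difficulty is that the eigenvalue gaps of $(-\Delta)^\sigma$ shrink to zero when $\sigma<\frac12$, while the boundary leaves only finitely many derivatives. We do not describe all the resonances. We show instead that, for most parameters, each scale contains one short window of time frequencies that solutions of the linearized equation can hardly cross. Sparse barriers of this kind are familiar in spectral theory \cite{SS}. The barrier has a different origin in each of the cases $\sigma>\frac12$, $\sigma<\frac12$ and $\sigma=\frac12$.

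\subsection{Main results}
Set $s_*=\frac92+2\sigma$ if $d\ge2$, and $s_*=\infty$ if $d=1$.

\begin{Thm}\label{main}
Let $d\ge1$ and $\sigma\in(0,1]$. There are a Borel set $\Sigma\subset L^\infty\cap\bigcap_{s<s_*}H^s$ and a probability measure $\mu$ with $\mu(\Sigma)=1$ such that the following hold for every $s\in[0,s_*)$.
\begin{enumerate}
\item Each $u_0\in\Sigma$ generates a solution $\phi_tu_0\in C(\R;H^s\cap L^\infty)$, unique in $C_tL^2_x\cap L^2_{t,\mathrm{loc}}L^\infty_x$. The maps $\phi_t:\Sigma\to\Sigma$ are bijective and continuous for the $H^s$ norm.
\item The measure $\mu$ is invariant under $\phi_t$.
\item $\int\|u\|_{H^s}^p\,\mu(du)<\infty$ for every $p\ge1$.
\item $\sup_{t\in\R}\|\phi_tu_0\|_{H^s}\le C_s\|u_0\|_{H^s}$ for every $u_0\in\Sigma$.
\item $\mu(\|u\|_{L^2}>K)>0$ for every $K>0$.
\item No solution in $\Sigma$ is periodic in time or has time-independent modulus. Each is quasi-periodic with two rationally independent frequencies.
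\item The law of the pair $(M,E)$ under $\mu$ has a density on $\R^2$.
\end{enumerate}
\end{Thm}

Uniqueness also holds among finite-energy weak solutions; see Remark \ref{weak}. The restriction $s<s_*$ comes from the boundary.

\begin{Thm}\label{sharp}
Let $d\ge2$, and let $u$ be a solution of \eqref{FNLS} on an open time interval, continuous with values in $H^{s_*}\cap L^\infty$. Then $\partial_ru(t,1)=0$ for all $t$. If $\sigma=1$ and $u$ is global, then $u=0$.
\end{Thm}

Thus, for $\sigma=1$, the range $s<\frac{13}2$ in Theorem \ref{main} is optimal.

\subsection{Adaptation to the periodic case}
\begin{Cor}\label{torus}
For all $d\ge1$ and $\sigma\in(0,1]$, Theorem \ref{main} holds on $\T^d$ with $s_*=\infty$. In particular the measure gives no weight to plane waves.
\end{Cor}
The solutions in this corollary depend on one space variable only.

\subsection{Comparison with \cite{SY}}
For $s<s_*$, Theorem \ref{main} contains the conclusions of \cite[Theorems 1.1, 1.3 and 1.6]{SY} and adds the following.
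\begin{itemize}
\item Items (6) and (7) exclude concentration on trivial solutions. In \cite{SY}, only the separate laws of $M$ and $E$ are stated to have densities, which is compatible with standing waves.
\item Item (4) replaces the bound $C(u_0)\xi(1+\ln(1+|t|))$ in $H^{s-}$, with $\xi$ concave and unbounded, by a constant in $H^s$.
\item One measure serves for all $s<s_*$. This includes the ranges $1+\sigma<s\le\frac d2$, and $s<\frac12$ with $\sigma\le\frac12$, which are absent from \cite{SY}.
\end{itemize}
Theorem 1.1 of \cite{SY} is stated for all $s>\frac d2$. Its proof uses that the cubic term maps $H^s$ into itself, which fails on the ball for $s\ge\frac92$ and $d\ge2$. By Theorem \ref{sharp}, the statement itself cannot hold when $\sigma=1$ and $s>\max(\frac{13}2,\frac d2)$. When $\sigma<1$ and $s\ge s_*$, Theorem \ref{sharp} rules out local existence for general data, but we do not know whether a non-zero global solution exists.

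Our measure differs from those of \cite{SY}, and we do not decide whether theirs are degenerate. It is carried by regular functions, and by a set of Hausdorff dimension at most four. We have not been able to construct a measure that vanishes on all finite-dimensional sets.

\subsection{Organization of the paper}
Section \ref{S2} collects preliminary estimates. Section \ref{S3} studies the ground states and sets up the equation for the tori. Section \ref{S4} inverts the linearized operator. Section \ref{S5} completes the proofs of Theorem \ref{main} and Corollary \ref{torus}. Theorem \ref{sharp} is proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}
\subsection{Notation}
We write $A=(-\Delta)^\sigma$ and $\ad_KV=[K,V]$. Integrals over $B$ are taken against $r^{d-1}dr$, and $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. For a function of parameters, $\Lip f$ is the Lipschitz constant and $\|f\|_\Lip=\sup\|f\|+\Lip f$.

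\subsection{Eigenfunctions of the radial Laplacian}
Let $-\Delta e_n=z_n^2e_n$, where the $e_n$ are normalized in $L^2$ and $e_n(0)>0$. Put $\lambda_n=z_n^{2\sigma}$ and $c_d=\frac\pi4(d-3)$. The classical asymptotics of Bessel functions \cite{Wat} give
\[
z_n=\pi n+c_d+O(n^{-1}),\qquad \varphi_n:=r^{\frac{d-1}2}e_n=\sqrt2\sin(z_nr-c_d)+O\big((1+nr)^{-1}\big).
\]
The last error is $O(n^{-1/2})$ in $L^2(0,1)$. Multiplying two such expansions and integrating the sum frequency by parts, we get for real radial $v$
\begin{equation}\label{toep}
\langle ve_n,e_{n'}\rangle=\int_0^1v(r)\cos(\pi(n-n')r)\,dr+O\big(\|v\|_{W^{1,\infty}}\min(n,n')^{-1/2}\big).
\end{equation}
In particular $g_n:=\langle e_1^2e_n,e_n\rangle$ tends to $g_\infty:=\int_0^1e_1^2\,dr$.

\subsection{Function spaces}\label{spaces}
Let $H^s(B)$ be the usual Sobolev space. For $s\ge0$ it contains $H^s$, and $H^s(B)\cap L^\infty$ is an algebra. We use the following result of \cite{Gr}. If $\frac12<s<\frac92$ and $s\ne\frac52$, then $H^s$ is the closed subspace of radial $f\in H^s(B)$ such that $f=0$ on $\partial B$ and, when $s>\frac52$, also $\Delta f=0$ on $\partial B$.

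Let $X$ be the space of real radial $f\in W^{2,\infty}(B)$ that vanish on $\partial B$, with $\|f\|_X=\|\Delta f\|_{L^\infty}$. Since $f'(r)=r^{1-d}\int_0^rt^{d-1}\Delta f\,dt$, this norm is equivalent to that of $W^{2,\infty}$. Hence $X$ is an algebra, and $X\subset H^2$.

\subsection{Useful inequalities}
\begin{Lem}\label{split}
The operator $A^{-1}$ is compact on $X$. For $0<\tau\le1$ we have $A^{-1}=S_\tau+T_\tau$, with
\[
\|S_\tau\|_{X\to X}+\|S_\tau\|_{L^2\to L^2}\le C\tau^\sigma,\qquad\|T_\tau\|_{L^2\to X}\le C\tau^{-1-d/4}.
\]
Suppose that $\mathcal B$ has norm at most $\Lambda\ge2$ on both $X$ and $L^2$, and that $h\in D(A)$ satisfies $(A+\mathcal B)h=f\in X$. Then $h,Ah\in X$ and $\|h\|_X\le\Lambda^C(\|f\|_X+\|h\|_{L^2})$.
\end{Lem}
\begin{proof}[Proof of Lemma \ref{split}]
Split $A^{-1}=\Gamma(\sigma)^{-1}\int_0^\infty t^{\sigma-1}e^{t\Delta}dt$ at $t=\tau$. The heat semigroup is a contraction on $X$ and on $L^2$, and $\|e^{t\Delta}\|_{L^2\to X}\le Ct^{-1-d/4}e^{-ct}$. This gives the bounds. Each $T_\tau$ is compact on $X$, hence so is $A^{-1}$. For the last claim, write
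\begin{equation}\label{neu}
(1+S_\tau\mathcal B)h=S_\tau f+T_\tau(f-\mathcal Bh).
\end{equation}
If $\tau^\sigma=c/\Lambda$ with $c$ small, the left side is inverted by the same Neumann series in both spaces.
\end{proof}
The same proof applies to finite systems, with a loss polynomial in their size.

\begin{Lem}\label{comm}
Let $v\in X$ satisfy $\nabla v=0$ on $\partial B$, and let $K=(1-N_1^{-2}\Delta)^{-1}$ with $N_1\ge1$. Then $\|\ad_K^jv\|_{L^2\to L^2}\le CN_1^{-j}\|v\|_X$ for $j=1,2$.
\end{Lem}
\begin{proof}[Proof of Lemma \ref{comm}]
Let $f,g$ be finite real combinations of the $e_n$. We have the identity
\[
f\Delta^2g-2\Delta f\Delta g+g\Delta^2f=\Delta^2(fg)-4\textstyle\sum_{k,l}\partial_k\partial_l(\partial_kf\,\partial_lg).
\]
Integration by parts produces no boundary terms and gives, in the sense of forms,
\[
\langle(\ad_\Delta v)f,g\rangle=\int\nabla v\cdot(g\nabla f-f\nabla g),\qquad
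\langle(\ad_\Delta^2v)f,g\rangle=\int\Delta v\,\Delta(fg)-4\int\nabla^2v(\nabla f,\nabla g).
\]
Now use $\ad_K^jv=N_1^{-2j}K^j(\ad_\Delta^jv)K^j$ with $\|K\|\le1$, $\|\nabla K\|\le N_1$ and $\|\Delta K\|\le N_1^2$.
\end{proof}

\begin{Lem}\label{gineq}
In every dimension, $g_1<2g_\infty$.
\end{Lem}
\begin{proof}[Proof of Lemma \ref{gineq}]
Put $F(r)=\int_0^r\varphi_1^2\,dr'$. Then $2g_\infty-g_1=\int_0^1(-e_1^2)'(2r-F)\,dr$, and $e_1$ is positive and strictly decreasing. For $r>\frac12$ we have $F\le1<2r$. It remains to show that $F\le2r$ on $[0,\frac12]$.

If $d=1$ or $3$, then $\varphi_1^2\le2$. If $d=2$, then $e_1(0)^2=2/J_1(z_1)^2<8$ because $J_1(z_1)=0.519\ldots$, so $F\le4r^2$.

If $d\ge4$, then $\varphi_1''+q\varphi_1=0$, where $q=z_1^2-\frac{(d-1)(d-3)}{4r^2}$ is strictly increasing. Suppose that $\varphi_1'(r_0)=0$ with $0<r_0<\frac12$, and let $\psi(r)=\varphi_1(2r_0-r)$. The Wronskian $\varphi_1'\psi-\varphi_1\psi'$ is strictly decreasing on $(r_0,2r_0)$ and vanishes at both ends, which is absurd. So $\varphi_1$ increases on $[0,\frac12]$. Then $F$ is convex there, and $F(r)\le2rF(\frac12)\le2r$.
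\end{proof}

\section{Description of the construction}\label{S3}
\subsection{Ground states}
\begin{Prop}\label{ground}
There is an analytic family $Q=Q_\omega\in X$, $\omega>\lambda_1$, of positive solutions of $AQ+Q^3=\omega Q$. The function $\omega\mapsto Q^2$ extends analytically to $\lambda_1$, with
\begin{equation}\label{Qexp}
Q^2=(\omega-\lambda_1)g_1^{-1}e_1^2+O\big((\omega-\lambda_1)^2\big).
\end{equation}
Moreover $L_-:=A-\omega+Q^2\ge0$ and $L_+:=A-\omega+3Q^2>0$, and
\[
Q^2\le\omega,\qquad\|Q\|_{L^2}^2\ge c(\omega-\lambda_1),\qquad\partial_\omega M(Q)>0 .
\]
\end{Prop}
\begin{proof}[Proof of Proposition \ref{ground}]
Write $Q=\sqrt t\,(e_1+q)$ with $q\perp e_1$. The equation becomes $A(e_1+q)+t(e_1+q)^3=\omega(e_1+q)$. By Lemma \ref{split} and the implicit function theorem, it has a solution analytic in $t$ near $0$, with $q=O(t)$ and $\omega=\lambda_1+g_1t+O(t^2)$. This gives a local branch satisfying \eqref{Qexp}, on which $\omega$ is the lowest eigenvalue of $A+Q^2$.

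The semigroup $e^{-tA}$ is positivity improving. So the lowest eigenvalue of $A+Q^2$ is always simple, with a positive eigenfunction \cite[Section XIII.12]{RS}. Along any continuation by non-zero solutions, $\omega$ therefore remains the lowest eigenvalue and $Q$ remains positive. Hence $L_-\ge0$ and $L_+=L_-+2Q^2>0$. By Lemma \ref{split}, $A^{-1}L_+$ is invertible on $X$ and bounded sets of solutions are precompact. So the branch continues as long as it stays bounded in $X$ and away from $0$.

The inequality $\omega\le\langle(A+Q^2)e_1,e_1\rangle$ gives the lower bound on $\|Q\|_{L^2}$. Since $e^{t\Delta}$ is sub-Markovian, $\langle AQ,(Q-\sqrt\omega)_+\rangle\ge0$, and the equation then gives $Q\le\sqrt\omega$. By Gagliardo--Nirenberg, $\|Q^3\|_X\le C\|Q\|_{L^\infty}^2\|Q\|_X$. Applying Lemma \ref{split} to $Q=A^{-1}(\omega Q-Q^3)$, we get
\[
\|Q\|_X\le C\tau^\sigma\omega\|Q\|_X+C_\tau\omega^{3/2}.
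\]
Taking $\tau$ small shows that the branch is locally bounded, hence global. Finally, $\partial_\omega M(Q)=\langle L_+^{-1}Q,Q\rangle>0$.
\end{proof}

\subsection{The second frequency}
On pairs $y=(y_1,y_{-1})$, define
\[
\cH=\begin{pmatrix}A-\omega+2Q^2&Q^2\\Q^2&A-\omega+2Q^2\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The operator $\cH$ is unitarily equivalent to $L_+\oplus L_-$, so $\cH\ge0$.

\begin{Prop}\label{freq}
Let $\omega_1>\lambda_1+2$. There are $\omega_0\in(\omega_1-1,\omega_1)$ and functions $\Omega(\omega)\ge50\omega_1$ and $y(\omega)\in X^2$, analytic near $\omega_0$, with $\cH y=\Omega Jy$ and $\langle Jy,y\rangle=1$. At $\omega=\omega_0$ they satisfy
\[
\Omega'\ne0,\qquad(\Omega/\omega)'\ne0,\qquad\ker(\cH-\Omega J)=\R y,\qquad\ker(\cH-m\Omega J)=\{0\}\quad(m=2,3,\dots).
\]
\end{Prop}
\begin{proof}[Proof of Proposition \ref{freq}]
For $\omega\in[\lambda_1,\omega_1]$, the operator $J\cH$ is a bounded analytic perturbation of $\operatorname{diag}(A,-A)$ and has compact resolvent. Its eigenvalues are real. Indeed, if $\cH y=\Omega Jy$ with $\Omega\notin\R$, then both Hermitian forms vanish at $y$. So $\cH y=0$, and $y=0$.

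The eigenvalues, listed with algebraic multiplicity, are locally given by Puiseux series \cite[Sections II.1 and VII.1]{Ka}. They are real on both sides of any $\omega>\lambda_1$, so no fractional power occurs. At $\omega=\lambda_1$ the non-zero eigenvalues $\pm(\lambda_j-\lambda_1)$ are simple. Thus the positive eigenvalues are locally analytic.

If $\Omega\ge2\omega_1$, the second row of $\cH y=\Omega Jy$ gives $\|y_{-1}\|_{L^2}\le\frac12\|y_1\|_{L^2}$. The formula
\[
\Omega'\langle Jy,y\rangle=\langle(\partial_\omega\cH)y,y\rangle
\]
holds off a discrete set, and it yields $|\Omega'|\le C(\omega_1)$. So every sufficiently large eigenvalue continues to all of $[\lambda_1,\omega_1]$ and stays large. Consequently the large eigenvalues, with their multiplicities, are the values of analytic functions $\Omega_j=\lambda_j+O(1)$, $j\ge j_0$. By \eqref{Qexp} and Lemma \ref{gineq},
\[
\Omega_j(\lambda_1)=\lambda_j-\lambda_1,\qquad\Omega_j'(\lambda_1)=\frac{2g_j}{g_1}-1\longrightarrow\gamma_\infty>0 .
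\]

Fix $k$ large, so that $\Omega_j'(\lambda_1)\in(\frac34\gamma_\infty,\frac54\gamma_\infty)$ for all $j\ge k$. Then $\Omega_k'$ and $(\Omega_k/\omega)'$ do not vanish at $\lambda_1$. Also $m\Omega_k-\Omega_j\not\equiv0$ for $m\ge1$ and $(m,j)\ne(1,k)$. Indeed, if this function vanishes at $\lambda_1$, then $m\ge2$ and $j>k$, and its derivative there is positive. Take $\Omega=\Omega_k$, and choose $\omega_0$ outside the countably many zeros of all these functions. The eigenvector is analytic in $L^2$, hence in $X$ by \eqref{neu}.
\end{proof}

\subsection{The equation for the tori}
From now on $\omega_1$ and the objects of Proposition \ref{freq} are fixed, and constants may depend on them. Let $\cX$ be the algebra of series
\[
W=\sum_{m\in\Z}W_me^{-im\theta},\qquad W_m\in X,\qquad\|W\|=\sum_m(1+|m|)\|W_m\|_X<\infty .
\]
The $W_m$ are real, so $(\overline W)_m=W_{-m}$. We also use the Hilbert norm $\|W\|_2^2=\sum_m\|W_m\|_{L^2}^2$ and its inner product. Let $D=i\partial_\theta$, which multiplies $W_m$ by $m$, and let $\Pi_N$ be the truncation to $|m|\le N$. We say that $W$ has degree at most $N$ if $\Pi_NW=W$. The norms and $\Pi_N$ extend to $\cX\times\R$, with $\Pi_N$ acting as the identity on $\R$.

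We seek solutions of the form
\[
u=e^{-i\omega t}U(\nu t),\qquad U=Q+aW,\qquad\langle DW,W\rangle=1,
\]
with $a>0$ small. For the unknown $Z=(W,\nu)$ this reads $\cF(Z)=0$, where
\[
\cF(Z)=\Big((A-\omega-\nu D+2Q^2)W+Q^2\overline W+aQ(2|W|^2+W^2)+a^2|W|^2W,\ \tfrac12\big(1-\langle DW,W\rangle\big)\Big).
\]
For $a=0$, a solution is $Z^0=(Y,\Omega)$ with $Y=y_1e^{-i\theta}+y_{-1}e^{i\theta}$. The differential of $\cF$ at $Z$ is the symmetric operator
\[
\cL(h,\beta)=\big(Lh-\beta DW,\ -\langle DW,h\rangle\big),
\]
where
\[
L=A-\nu D+\cV,\qquad\cV h=(2|U|^2-\omega)h+U^2\bar h .
\]

We claim that
\begin{equation}\label{inj}
\cL\text{ is injective when }(a,\omega,Z)=(0,\omega_0,Z^0).
\end{equation}
Indeed, $L$ then acts as $L_+$ on $h_0$ and as $\cH-m\Omega J$ on $(h_m,h_{-m})$. So $\ker L=\R Y$. Pairing $Lh=\beta DY$ with $Y$ gives $\beta=0$. The condition $\langle DY,h\rangle=0$ then gives $h=0$.

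\section{Proof of Theorem \ref{main}: the linearized operator}\label{S4}
Set $\epsilon=\frac1{200}$ if $\sigma=\frac12$, and $\epsilon=\frac1{30}\min(1,|1-\frac1{2\sigma}|)$ otherwise. For a large scale $N$, put
\[
N_1=N^{1/(2\sigma)},\qquad\rho=N/N_1,\qquad b=2N^\epsilon .
\]
Near the energy $N$, the eigenvalues $\lambda_n$ have index of order $N_1$ and spacing of order $\rho$.

Let $I$ be a small compact interval centered at $\omega_0$, and let $\delta>0$ be small. We call $(a,Z)$ \emph{$N$-admissible} if $0\le a\le\delta$, the map $Z:I\to\cX\times\R$ has degree at most $N^\epsilon$, and $\|Z-Z^0\|_\Lip\le\delta$. In that case:
\begin{itemize}
\item $\nu$ is monotone in $\omega$, with $c\le|\nu'|\le C$;
\item $\cV$ is bounded and Lipschitz in $\omega$ for both norms, and $\|\cV\|_2\le\omega+3\|U\|_{L^\infty}^2\le\nu/8$;
\item $\cV$ couples the modes $m$ and $m'$ only if $\big||m|-|m'|\big|\le b$.
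\end{itemize}
Constants in this section do not depend on $N$, $a$ or $Z$. Let $\cL_{3N}$ be the compression of $\cL$ to the range of $\Pi_{3N}$, and define
\[
G=\Pi_{2N}\cL_{3N}^{-1}\Pi_N,\qquad\cE=\cL G-\Pi_N .
\]

\begin{Prop}\label{inverse}
There are $I$, $\delta$ and $\kappa$ with the following property. If $N$ is large and $(a,Z)$ is $N$-admissible, then for $\omega\in I$ outside a set of measure $CN^{-\epsilon}$, the operator norms on $\cX\times\R$ satisfy
\begin{equation}\label{good}
\|\cL_{3N}^{-1}\|\le N^\kappa,\qquad\|\cE\|\le N^{-2}.
\end{equation}
\end{Prop}

\subsection{Variation of the eigenvalues}
For $1\le\ell\le N/2$, define the window $\cW_\ell=\{m:\ ||m|-2N|\le\ell\}$. Let $\chi_\ell$ be the restriction to these modes, and let $L_\ell$ be the compression of $L$ to them.

\begin{Lem}\label{wegner}
There are $I$, $\delta$ and $\eta_0>0$ such that, for $N$ large,
\begin{align}
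|\{\omega\in I:\ \|\cL_{3N}^{-1}\|_2\ge\eta^{-1}\}|&\le C\eta NN_1&&(0<\eta<\eta_0),\label{w1}\\
|\{\omega\in I:\ \|L_\ell^{-1}\|_2\ge\eta^{-1}\}|&\le C\eta\ell/\rho&&(0<\eta<N^{1/2}).\label{w2}
\end{align}
\end{Lem}
\begin{proof}[Proof of Lemma \ref{wegner}]
Both operators are self-adjoint and bounded below, with compact resolvent. Their ordered eigenvalues $\xi_j(\omega)$ are Lipschitz. Each operator differs from $A$, acting mode by mode, by an operator of norm $O(N)$. By the min-max principle, only the first $CNN_1$ eigenvalues of $\cL_{3N}$, and the first $C\ell N_1$ of $L_\ell$, can ever be smaller than $N$.

By first order perturbation theory, there is a unit eigenvector for $\xi_j(\omega)$, with first component $h$, such that as $\omega'\to\omega$
\[
\xi_j(\omega')-\xi_j(\omega)=-\big(\nu(\omega')-\nu(\omega)\big)\langle Dh,h\rangle+O(|\omega'-\omega|).
\]
The eigenvector may depend on $\omega'$, and the implied constant is uniform. So there is $K_0$ with the following property. Suppose that every unit eigenvector with eigenvalue in $[-\eta_1,\eta_1]$ has $\langle Dh,h\rangle\ge K\ge K_0$. Then each $\xi_j$ moves through this interval in a fixed direction, at speed at least $cK$. It does so at most once, and $|\{|\xi_j|\le\eta\}|\le C\eta/K$ for $\eta<\eta_1$.

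For $L_\ell$, take $\eta_1=N^{1/2}$. On the negative modes $A-\nu D\ge\nu N$, so the part of $h$ on these modes has norm $O(N^{-1})$. Hence $\langle Dh,h\rangle\ge N$, and \eqref{w2} follows.

For $\cL_{3N}$, we claim that $K=K_0$ works if $I$, $\delta$ and $\eta_1=\eta_0$ are small and $N$ is large. Otherwise there are unit eigenvectors $(h,\beta)$ with $\langle Dh,h\rangle\le K_0$ along a sequence with $N\to\infty$, $\xi\to0$ and $(a,\omega,Z)\to(0,\omega_0,Z^0)$. Pairing the eigenvalue equation with $h$ bounds $h$ in $\ell^2(H^\sigma)$. The equation then bounds $Dh$ in $\ell^2(H^{-\sigma})$. Therefore $\sum_{|m|>m_0}\|h_m\|_{L^2}^2\le C/m_0$, and the sequence is precompact for $\|\cdot\|_2$. Its limit contradicts \eqref{inj}. This proves \eqref{w1}.
\end{proof}

\subsection{The barrier}
\begin{Lem}\label{barrier}
Let $N$ be large and $N^{10\epsilon}\le\ell\le N^{11\epsilon}$. For $\omega\in I$ outside a set of measure $N^{-\epsilon}$,
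\[
\chi_\ell Lh=0\quad\Longrightarrow\quad\|\chi_{\ell/4}h\|_2\le N^{-\epsilon}\|\chi_{2\ell}h\|_2 .
\]
\end{Lem}
\begin{proof}[Proof of Lemma \ref{barrier}]
Normalize $\|\chi_{2\ell}h\|_2=1$ and put $g=\chi_\ell h$. Then $L_\ell g=f$, where $\|f\|_2\le C$ and $f$ is supported in $\cW_\ell\setminus\cW_{\ell-b}$.

\smallskip
\textbf{Case 1: $\sigma>\frac12$.} Here $N^{15\epsilon}\le\rho^{1/2}\le N^{1/4}$. Apply \eqref{w2} with $\eta=\rho^{1/2}$. Outside a set of measure $C\ell\rho^{-1/2}\le CN^{-4\epsilon}$ we get $\|g\|_2\le C\rho^{-1/2}$.

\smallskip
\textbf{Case 2: $\sigma<\frac12$.} Here $\rho^{1/2}\le N^{-15\epsilon}$. By \eqref{w2}, we may assume $\|L_\ell^{-1}\|_2\le\rho^{-3/2}$ after removing a set of measure $C\ell\rho^{1/2}\le CN^{-4\epsilon}$. We shall beat this loss with a commutator of size $\rho^2$.

Let $P$ be the projection onto the vectors $e_ne^{-im\theta}$ with $m\in\cW_\ell$ and $|\lambda_n-m\nu|\le\nu/4$. Only positive $m$ occur. Put $P'=\chi_\ell-P$. On the range of $P'$ we have $|A-\nu D|\ge\nu/4\ge2\|\cV\|_2$. So $\cR=(P'LP')^{-1}$, extended by zero, is given by a Neumann series with ratio $\frac12$. Each factor $\cV$ moves $|m|$ by at most $b$. Hence the part of $\cR$ that moves $|m|$ by more than $\ell/8$ has norm at most $C2^{-c\ell/b}$, which is smaller than any power of $\rho$.

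The Schur complement $S=PLP-P\cV\cR\cV P$ has inverse $PL_\ell^{-1}P$, and
\begin{equation}\label{schur}
SPg=Pf-P\cV\cR f,\qquad P'g=\cR f-\cR\cV Pg .
\end{equation}

Let $K=N(1-N_1^{-2}\Delta)^{-1}$, which commutes with $A$, $D$ and $P$. The Fourier coefficients of $|U|^2$ and $U^2$ are summable in $X$. They are sums of products of two elements of $X$, so their gradients vanish on $\partial B$. Lemma \ref{comm} gives $\|\ad_K^j\cV\|_2\le C\rho^j$ for $j=1,2$. Since $[K,\cR]=-\cR[K,\cV]\cR$, the Leibniz rule yields
\[
\|\ad_K^2S\|_2\le C\rho^2 .
\]

We have $K=k(A)$ with $k(\lambda)=N/(1+(\lambda/N)^{1/\sigma})$, and $k'\le-c$ on $[\nu N,3\nu N]$. Split the range of $P$ into three blocks, according as $m<2N-\frac\ell2$, $|m-2N|\le\frac\ell2$ or $m>2N+\frac\ell2$. The spectra of $K$ on these blocks lie in intervals separated by gaps of size at least $c$.

If $K_1,K_2$ are bounded and self-adjoint with $\inf\operatorname{spec}K_1\ge\sup\operatorname{spec}K_2+c$, then for every bounded $T$
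\[
T=\int_0^\infty e^{-tK_1}(K_1T-TK_2)e^{tK_2}\,dt,\qquad\text{so}\qquad\|T\|\le c^{-1}\|K_1T-TK_2\| .
\]
Applying this twice to each off-diagonal block of $S$, we get $\|[S,\chi_{\ell/2}]\|_2\le C\rho^2$.

Now apply $\chi_{\ell/2}$ to the first identity in \eqref{schur}. The support of $f$ and the decay of $\cR$ make the right side $O(\rho^2)$. Hence $\|S\chi_{\ell/2}Pg\|_2\le C\rho^2$, and $\|\chi_{\ell/2}Pg\|_2\le C\rho^{1/2}$. The second identity and the decay of $\cR$ then give $\|\chi_{\ell/4}P'g\|_2\le C\rho^{1/2}$.

\smallskip
\textbf{Case 3: $\sigma=\frac12$.} We compare $L$ with a transport operator. Put $h_{m,n}=\langle h_m,e_n\rangle$, $n_0=\lfloor2N\nu/\pi\rfloor$ and $n_1=N^{1/4}$. For $m\in\cW_\ell$, we have $|z_n-m\nu|\ge n_1$ if $m<0$ or $|n-n_0|\ge n_1/2$. By the equation,
\begin{equation}\label{tail}
\text{the part of $g$ on these indices has norm at most }C/n_1 .
\end{equation}
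For $(\theta,x)\in\R/2\pi\Z\times\R/2\Z$, with $|x|\le1$, define
\[
H=\sum_{|m-2N|\le\ell}\ \sum_{|n-n_0|\le n_1}h_{m,n}e^{-im\theta+i\pi nx},\qquad V(\theta,x)=2|U(\theta,|x|)|^2,
\]
\[
\mathcal T=-i(\partial_x+\nu\partial_\theta)+c_d-\omega+V .
\]
The Fourier coefficients of $V$ in $\theta$ are summable in $W^{2,\infty}(\R/2\Z)$.

We claim that $\mathcal TH$ has $L^2$ norm $O(N^{-1/4})$ on the modes $|m-2N|\le\ell-b$. For $|n-n_0|\le n_1$, compare with the equation $(Lh)_m=0$. There are three errors:
\begin{itemize}
\item the term $U^2\bar h$ and the omitted indices contribute $O(1/n_1)$, by \eqref{tail};
\item replacing $z_n$ by $\pi n+c_d$ costs $O(1/N)$;
\item using \eqref{toep} on matrices of size $O(n_1)$ costs $O(n_1N^{-1/2})$.
\end{itemize}
For $|n-n_0|>n_1$, only $VH$ contributes. This is $O(1/n_1)$, by \eqref{tail} and the quadratic decay of the Fourier coefficients of $V$ in $x$. The claim follows. We also have the crude bound $\|\mathcal TH\|_{L^2}\le CN$.

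Let $V_0$ be the mean of $V$, a Lipschitz function of $\omega$. We impose
\begin{align*}
\operatorname{dist}(j\nu,\pi\Z)&\ge N^{-3\epsilon}&&(1\le j\le b),\\
\operatorname{dist}(m\nu+\omega-V_0-c_d,\pi\Z)&\ge\ell^{-2}&&(|m-2N|\le\ell).
\end{align*}
The functions inside the distances are monotone in $\omega$, with slopes comparable to $j$ and to $N$. So these conditions remove a set of measure at most $CbN^{-3\epsilon}+C\ell^{-1}\le CN^{-2\epsilon}$.

By the first condition, the equation $(\partial_x+\nu\partial_\theta)\psi=V_0-V$ has a real solution with $\|\partial_\theta^k\psi\|_{L^\infty}\le Cb^kN^{3\epsilon}$. Hence $\|\partial_\theta^ke^{\pm i\psi}\|_{L^\infty}\le C_kN^{4\epsilon k}$. Taking $k$ large, we see that the part of $e^{\pm i\psi}$ with $\theta$-frequencies at least $\ell/4$ is $O(N^{-2})$ in $L^\infty$.

The function $H'=e^{-i\psi}H$ satisfies
\[
\big(-i(\partial_x+\nu\partial_\theta)+c_d-\omega+V_0\big)H'=e^{-i\psi}\mathcal TH .
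\]
On the modes $|m-2N|\le\ell/2$, the right side is $O(N^{-1/4})$. By the second condition, $H'$ is $O(\ell^2N^{-1/4})$ on these modes. The same bound follows for $H=e^{i\psi}H'$ on $|m-2N|\le\ell/4$. With \eqref{tail}, this gives $\|\chi_{\ell/4}h\|_2\le C\ell^2N^{-1/4}\le N^{-\epsilon}$.
\end{proof}

\subsection{The approximate inverse}
\begin{proof}[Proof of Proposition \ref{inverse}]
By \eqref{w1}, we have $\|\cL_{3N}^{-1}\|_2\le N^2N_1$ outside a set of measure $C/N$. Lemma \ref{split}, with $\Lambda=CN$, turns this into the first bound of \eqref{good} for some $\kappa$.

Let $f$ have degree at most $N$ and norm one, and put $(h,\beta)=\cL_{3N}^{-1}f$. Since $DW$ has degree at most $N^\epsilon$,
\begin{equation}\label{Eform}
\cE f=\big([\cV,\Pi_{2N}]h,\ 0\big).
\end{equation}
This involves only the $h_m$ with $m\in\cW_b$. Moreover $(Lh)_m=0$ for $N<|m|\le3N$.

Apply Lemma \ref{barrier} with $\ell=8^jN^{10\epsilon}$ for $j=1,\dots,R$, where $R$ is a constant to be chosen. Outside a further set of measure $RN^{-\epsilon}$, we get $\|\chi_{2b}h\|_2\le CN^{\kappa-\epsilon R}$. For $m\in\cW_b$ we have $h_m=A^{-1}(m\nu h_m-(\cV h)_m)$, so Lemma \ref{split} gives
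\[
\|h_m\|_X\le CN^{\kappa+1}\big(\tau^\sigma+\tau^{-1-d/4}N^{-\epsilon R}\big).
\]
Choose $\tau^\sigma=N^{-\kappa-6}$, and then $R$ so large that the right side is $O(N^{-5})$. Summing over $\cW_b$ with the weight $1+|m|$ gives $\|\cE f\|\le N^{-2}$.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{S5}
\subsection{The iteration}
Write $a=a_0\alpha$, and use the parameters $p=(\omega,\alpha)\in\cC_0:=I\times[\frac12,1]$.

\begin{Prop}\label{tori}
For every sufficiently small $a_0>0$, there are a compact set $\cC\subset\cC_0$ with $|\cC|\ge\frac12|\cC_0|$ and a map $Z=(W,\nu)$ on $\cC$ such that $\cF(Z)=0$ and $\|Z-Z^0\|_\Lip\le Ca_0$. For each $k$, the sum $\sum_m|m|^k\|W_m\|_X$ is bounded uniformly in $p$ and $a_0$.
\end{Prop}
\begin{proof}[Proof of Proposition \ref{tori}]
Let $N^{(n)}=6^nN^{(0)}$, with $N^{(0)}$ large. Choose $C_0$ so that $\|\cF(Z^0)\|_\Lip\le\varepsilon_0:=C_0a_0$, and set $\varepsilon_{n+1}=\varepsilon_n/N^{(n)}$. For every $k$,
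\begin{equation}\label{fast}
\sum_n(N^{(n)})^k\varepsilon_n\le C_ka_0,
\end{equation}
where $C_k$ depends on $N^{(0)}$ but not on $a_0$. For maps of $p$, put
\[
\tn{f}_n=\sup\|f\|+(N^{(n)})^{-2\kappa-4}\Lip f .
\]
These norms are submultiplicative and decrease with $n$.

We construct decreasing compact sets $\cC_n$ and maps $Z_n$ on $\cC_n$, starting from $Z_0=Z^0$, such that
\[
\deg Z_n\le\tfrac13N^{(n)},\qquad\tn{\cF(Z_n)}_n\le\varepsilon_n,\qquad\tn{Z_{n+1}-Z_n}_n\le2(N^{(n)})^\kappa\varepsilon_n .
\]
Suppose $Z_0,\dots,Z_n$ are constructed. Write $N=N^{(n)}$ and $\widetilde Z=\Pi_{N^\epsilon}Z_n$. The increment $Z_{j+1}-Z_j$ has degree at most $2N^{(j)}$, so \eqref{fast} gives
\[
\|\widetilde Z-Z^0\|_\Lip\le Ca_0,\qquad\|Z_n-\widetilde Z\|_\Lip\le Ca_0N^{-\kappa-4}.
\]

Form $\cL$, $G$ and $\cE$ at $\widetilde Z$, and let $\cC_{n+1}$ be the closed subset of $\cC_n$ on which \eqref{good} holds. For fixed $\alpha$, extend $\widetilde Z-Z^0$ from its compact domain to $I$, affinely on the gaps and by constants at the two ends. For small $a_0$ this gives an $N$-admissible family. Proposition \ref{inverse} and Fubini's theorem yield $|\cC_n\setminus\cC_{n+1}|\le CN^{-\epsilon}$, with $C$ independent of $N^{(0)}$.

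On $\cC_{n+1}$, the resolvent identity and \eqref{Eform} show that $G$ and $\cE$ have Lipschitz constants at most $CN^{2\kappa+1}$. Hence $\tn G_n\le2N^\kappa$ and $\tn\cE_n\le2N^{-2}$. Define
\[
\zeta=-G\cF(Z_n),\qquad Z_{n+1}=Z_n+\zeta .
\]
The claimed bounds on $\zeta$ and on $\deg Z_{n+1}$ follow. Since $\cF$ is cubic, $\cF(Z_n)$ has degree at most $N$, and
\[
\cF(Z_{n+1})=-\cE\cF(Z_n)+\big(\cL(Z_n)-\cL(\widetilde Z)\big)\zeta+\mathcal Q,\qquad\tn{\mathcal Q}_n\le CN\tn\zeta_n^2 .
\]
The operator $A$ cancels in the middle term, and $D$ costs one factor $N$. Therefore
\[
\tn{\cF(Z_{n+1})}_n\le\big(2N^{-2}+Ca_0N^{-3}+CN^{2\kappa+1}\varepsilon_n\big)\varepsilon_n .
\]
By \eqref{fast}, this is at most $\varepsilon_{n+1}$ if $a_0$ is small, uniformly in $n$. The induction is complete.

If $N^{(0)}$ is large, the set $\cC=\bigcap_n\cC_n$ has the stated measure. By \eqref{fast}, $Z_n$ converges on $\cC$ with the stated bounds. The limit solves $\cF(Z)=0$ because $A$ is closed.
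\end{proof}

\subsection{Regularity}\label{reg}
The profile $U=Q+aW$ is smooth in $\theta$ with values in the complexification of $X$, hence in $H^2$. It satisfies
\[
AU=(\omega+\nu D)U-|U|^2U .
\]
A product of three elements of $X$ vanishes on $\partial B$ together with its Laplacian. Suppose that $U\in C^\infty_\theta H^s$ with $2\le s<\frac92$ and $s\ne\frac52$. By Subsection \ref{spaces}, the right side is in $C^\infty_\theta H^s$, so $U\in C^\infty_\theta H^{s+2\sigma}$. Iterating, we bound $U$ in $H^s$ for every $s<\frac92+2\sigma$, uniformly in $\theta$, $p$ and $a_0$.

When $d=1$, the space $H^s$ is the closed span of the functions $\cos((n-\frac12)\pi x)$ in $H^s(\R/4\Z)$. For $s>\frac12$ it is stable under triple products, so the iteration reaches every $s$.

The same bounds hold for $Q$. By interpolation,
\begin{equation}\label{close}
\sup_{p,\theta}\|U(\theta)-Q\|_{H^s}\to0\quad\text{as }a_0\to0,\qquad\text{for every }s<s_* .
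\end{equation}

\subsection{Non-degeneracy}\label{nondeg}
Take $I$ and $a_0$ small. Since $(\Omega/\omega)'(\omega_0)\ne0$, the ratio $\nu/\omega$ is strictly monotone in $\omega$ for each $\alpha$. It is therefore irrational for almost every $p\in\cC$. Replace $\cC$ by a compact subset of positive measure on which it is irrational.

We have $u=\sum_mU_me^{-i(\omega+m\nu)t}$ with $U_0\ne0$ and $U_1\ne0$, so $u$ is not periodic. The coefficient of $e^{-i\theta}$ in $|U|^2$ is $aQ(y_1+y_{-1})+O(a_0^2)$. It is non-zero, because $Q>0$ and $\|y_1\|_{L^2}>\|y_{-1}\|_{L^2}$. Hence $|u|$ depends on time.

Next we compute mass and energy. Both are conserved, so they equal their averages in $\theta$. The error terms below are measured in $\|\cdot\|_\Lip$. Since $W=Y+O(a_0)$ and $Y$ has no zero mode, $M(U)=M(Q)+O(a_0^2)$. Since $Q$ is a critical point of $E-\omega M$ and $\langle\cH y,y\rangle=\Omega$,
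\[
(E-\omega M)(U)=(E-\omega M)(Q)+\tfrac12a^2\Omega+O(a_0^3).
\]
By Proposition \ref{ground}, there is an analytic function $\Phi$ with $E(Q_\omega)=\Phi(M(Q_\omega))$, and $\Phi'(M(Q_\omega))=\omega$. It follows that
\[
\Big(M(U),\ 2a_0^{-2}\big(E(U)-\Phi(M(U))\big)\Big)=\big(M(Q_\omega),\ \alpha^2\Omega(\omega)\big)+O(a_0).
\]
The main term is bi-Lipschitz on $\cC_0$. For small $a_0$, the left side is therefore bi-Lipschitz on $\cC$. So the image of Lebesgue measure on $\cC$ under $(M,E)$ has a density.

\subsection{Construction of the measure}
Choose $s_j\uparrow s_*$ with $s_j\ge0$. For each integer $j>\lambda_1+2$, carry out the construction with $\omega_1=j$, and call the resulting parameter set $\cC^j$. By \eqref{close}, we can take $a_0$ so small that
\begin{equation}\label{third}
\|U(\theta)-Q\|_{H^{s_j}}\le\tfrac13\|Q\|_{L^2}.
\end{equation}
Let $\Sigma_j$ be the image of $\cC^j\times\T^2$ under the map $(p,\vartheta,\theta)\mapsto e^{-i\vartheta}U_p(\theta)$. Let $\mu_j$ be the image of normalized Lebesgue measure. The set $\Sigma_j$ is compact in $L^\infty$ and in each $H^s$, $s<s_*$. Put
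\[
\Sigma=\bigcup_j\Sigma_j,\qquad\mu=\sum_jw_j\mu_j,
\]
where $w_j>0$, $\sum_jw_j=1$ and $\sum_jw_j\sup_{u\in\Sigma_j}\|u\|_{H^{s_j}}^j<\infty$. This choice gives item (3).

The datum $e^{-i\vartheta}U_p(\theta)$ generates the global solution $e^{-i(\vartheta+\omega t)}U_p(\theta+\nu t)$. For two solutions $u,v$ in $C_tL^2_x\cap L^2_{t,\mathrm{loc}}L^\infty_x$, Duhamel's formula and Gronwall's lemma give
\begin{equation}\label{gron}
\|u(t)-v(t)\|_{L^2}\le\|u(0)-v(0)\|_{L^2}\exp\Big(C\Big|\int_0^t\big(\|u\|_{L^\infty}^2+\|v\|_{L^\infty}^2\big)\,dt'\Big|\Big).
\end{equation}
This proves uniqueness. The flow acts on each torus by translations, so it preserves $\Sigma_j$ and $\mu_j$. This gives item (2).

By Proposition \ref{ground} and \eqref{third}, the infimum of the mass on $\Sigma_j$ tends to infinity with $j$, which gives item (5). It also shows that a bounded subset of $L^2$ meets only finitely many $\Sigma_j$. Continuity of $\phi_t$ on $\Sigma$ then follows from \eqref{gron} and interpolation. This completes item (1).

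If $s\le s_j$, then \eqref{third} gives item (4) on $\Sigma_j$ with constant $2$. The finitely many remaining $\Sigma_j$ are bounded in $H^s$ and stay away from $0$, so item (4) holds on $\Sigma$. Items (6) and (7) were proved in Subsection \ref{nondeg}. This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{torus}]
As in Subsection \ref{reg}, the solutions $v$ constructed for $d=1$ extend to smooth solutions on $\R/4\Z$. With $c=2/\pi$, the functions $c^\sigma v(c^{2\sigma}t,cx_1)$ solve \eqref{FNLS} on $\T^d$. This map multiplies $M$ and $E$ by constants and preserves the $H^s$ norms up to equivalence. The estimate \eqref{gron} holds on $\T^d$ as well.
\end{proof}

\begin{Rmk}\label{weak}
Uniqueness holds in the energy class, by an argument of Struwe \cite{St}. Let $u=\phi_tu_0$ with $u_0\in\Sigma$. Let $v$ be a weak solution on the ball with the same datum, weakly continuous in $H^\sigma\cap L^4$, and such that $E(v(t))\le E(u_0)$. Put $w=v-u$. By convexity,
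\[
c\big(\|w\|_{H^\sigma}^2+\|w\|_{L^4}^4\big)\le E(v)-E(u)-\langle E'(u),w\rangle\le-\langle E'(u),w\rangle .
\]
Since $E'(u)=i\partial_tu$ is smooth in time with values in $H^\sigma\cap L^\infty$,
\[
\frac d{dt}\langle E'(u),w\rangle=-\langle\partial_tu,\ E'(v)-E'(u)-E''(u)w\rangle=O\big(\|w\|_{L^2}^2+\|w\|_{L^4}^4\big).
\]
Gronwall's lemma gives $w=0$.
\end{Rmk}

\section{Proof of Theorem \ref{sharp}}\label{S6}
Put $f=|u|^2u$, which is continuous in time with values in $H^{s_*}(B)$. Near $r=1$, the radial functions $u$ and $f$ are of class $C^4$ in $r$. In the variable $x=1-r$ we have $\Delta=\partial_x^2-\frac{d-1}{1-x}\partial_x$. Let $\alpha(t)=-\partial_ru(t,1)$. The conditions $u=\Delta u=0$ at $x=0$ give
\[
u=\alpha\big(x+\tfrac{d-1}2x^2\big)+O(x^3),\qquad f=|\alpha|^2\alpha\big(x^3+\tfrac{3(d-1)}2x^4\big)+O(x^5).
\]
Consequently
\begin{equation}\label{trace}
\Delta^2f\big|_{r=1}=24(d-1)|\alpha|^2\alpha .
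\end{equation}

Let $\chi$ be a test function of time. By the equation,
\[
F:=\int\chi f\,dt=-\int(i\chi'u+\chi Au)\,dt\in H^{s_*-2\sigma}=H^{9/2}.
\]
Hence $g=\Delta^2F$ belongs to $H^{1/2}$. It also belongs to $H^{1/2+2\sigma}(B)$, so $g-g(1)\in H^{1/2}$ by Subsection \ref{spaces}. Thus the constant function $g(1)$ lies in $H^{1/2}$. However,
\[
|\langle1,e_n\rangle|=|e_n'(1)|\,z_n^{-2}=\sqrt2\,z_n^{-1},
\]
so $1\notin H^{1/2}$. It follows that $g(1)=0$. Since $\chi$ is arbitrary and $d\ge2$, \eqref{trace} gives $\alpha\equiv0$.

Now let $\sigma=1$. The virial identity on the ball (see \cite{Kav}) reads
\[
\frac{d^2}{dt^2}\int r^2|u|^2=8\|\nabla u\|_{L^2}^2+2d\|u\|_{L^4}^4-4|\partial_ru(t,1)|^2 .
\]
The boundary term vanishes, so the right side is at least $8z_1^2\|u_0\|_{L^2}^2$. On the other hand, $\int r^2|u|^2\le\|u_0\|_{L^2}^2$ at all times. For a global solution this forces $u_0=0$, and hence $u=0$.\qed

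\end{document}
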